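\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{note}[thm]{Note}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\bY}{{\mathbf Y}}
\newcommand{\bD}{{\mathbf D}}
\newcommand{\map}{\dashrightarrow}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}
\newcommand{\rdown}[1]{\lfloor #1\rfloor}
\newcommand{\rup}[1]{\lceil #1\rceil}
\newcommand{\res}{\operatorname{res}}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\diff}{\operatorname{Diff}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Pluricanonical forms and normal crossings]
{Pluricanonical forms on varieties with\\ normal crossing singularities}
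\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

A variety $X$ over $\CC$ has {\it normal crossing} ({\it nc}) singularities if it is locally analytically of the form $(x_0\cdots x_k=0)\subset\CC^{n+1}$. These are the basic examples of {\it semi-log-canonical} ({\it slc}) pairs $(X,\Delta)$. An slc pair is determined by its normalization $(\bar X,\bar D+\bar\Delta)$, which is log canonical, and by a gluing involution $\tau$ on the normalization of the conductor $\bar D$; see \cite[Chap.~5]{Kol13}. Its canonical ring is
$$
R(X,\Delta):=\sum_{m\geq 0}H^0\bigl(X,\omega_X^{[m]}(\rdown{m\Delta})\bigr).
$$
If $X$ is proper, the dimensions of the summands are the plurigenera $P_m(X,\Delta)$.

Koll\'ar \cite{Kol11} found a projective nc surface whose canonical ring is not finitely generated. Thus canonical models, the usual tool for studying pluricanonical forms, are not available for nc varieties. We show that several of the main theorems on pluricanonical forms hold for them nonetheless. The reason is that the forms on an slc pair are built out of forms on klt pairs, much as a mixed Hodge structure is built out of pure ones.

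\begin{thm}\label{filt.thm}
Let $(X,\Delta)$ be an slc pair of dimension $n$, let $f:X\to U$ be a proper morphism to a quasi-projective variety and let $m\geq 2$. There is a filtration by coherent subsheaves
$$
0=W_{-1}\subset W_0\subset\cdots\subset W_n=f_*\omega_X^{[m]}(\rdown{m\Delta})
$$
such that $W_k/W_{k-1}$ is a direct summand of $(f_k)_*\omega_{Y_k}^m(m\Theta_k)$. Here $(Y_k,\Theta_k)$ is a log smooth klt pair of dimension $n-k$, possibly disconnected or empty, $m\Theta_k$ is integral and $f_k:Y_k\to U$ is projective.
\end{thm}

The construction can be controlled as $m$ varies. As a result, the Hilbert series cannot detect the failure of finite generation.

\begin{thm}\label{rat.thm}
Let $(X,\Delta)$ be a proper slc pair. Then $P_m(X,\Delta)$ is a quasi-polynomial for $m\gg 1$. In particular, $\sum_m P_m(X,\Delta)\,t^m$ is a rational function.
\end{thm}

We also determine when finite generation holds. To a section $s$ of degree $m\geq 1$ attach its {\it polar function} $p(s)$. Its value at a divisor $E$ over $\bar X$ is $1/m$ times the order of the pole of the pluricanonical form $s$ along $E$, and $0$ if there is no pole. On a component where $s$ is identically zero we set $p(s)=-\infty$.

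\begin{thm}\label{fg.thm}
Let $(X,\Delta)$ be an slc pair, proper over an affine variety $U$.
\begin{enumerate}
\item $R(X,\Delta)$ is finitely generated iff it contains a section $u$ of positive degree such that $p(s)\leq p(u)$ for every section $s$ of positive degree.
\item Assume that $K_X+\Delta$ is big over $U$ on every irreducible component. Let $\bar X^{\min}$ be a minimal model of $(\bar X,\bar D+\bar\Delta)$ over $U$ and let $(\bar D^{\min},\diff)$ be the normalization of the birational transform of $\bar D$, with its different. Then $R(X,\Delta)$ is finitely generated iff $\tau$ induces a crepant birational involution of $(\bar D^{\min},\diff)$.
\end{enumerate}
\end{thm}

The condition in (2) includes that $\tau$ permutes those components of $\bar D$ that get contracted. If $X\to U$ is a flipping contraction, then (2) decides whether the flipping algebra is finitely generated.

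Next, Siu's invariance of plurigenera holds for nc varieties. Call a family $(X,\Delta)\to T$ {\it locally trivial nc} if, locally analytically on $X$, it is the product of an open subset of $T$ with a pair
$$
\Bigl((x_0\cdots x_k=0),\ \sum_{i>k}d_i(x_i=0)\Bigr)\subset\CC^{n+1},
\qtq{where} 0\leq d_i\leq 1.
$$

\begin{thm}\label{inv.thm}
Let $(X,\Delta)\to T$ be a projective, locally trivial nc family over a connected variety. Then $P_m(X_t,\Delta_t)$ is independent of $t\in T$ for every $m\geq 1$. If the canonical ring of one fiber is finitely generated, then so is the canonical ring of every fiber.
\end{thm}

Finally, (\ref{filt.thm}) carries over to slc pairs those properties of direct images that are preserved by extensions and summands. Here are two instances.

\begin{cor}\label{pos.cor}
In (\ref{filt.thm}) assume that $U$ is projective.
\begin{enumerate}
\item Let $L$ be an ample, globally generated line bundle on $U$. Then the sheaf $f_*\omega_X^{[m]}(\rdown{m\Delta})\otimes L^l$ is $0$-regular with respect to $L$, hence globally generated, for $l\geq m(\dim U+1)$.
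\item If $U$ is a smooth curve dominated by every irreducible component of $X$, then $f_*\omega_{X/U}^{[m]}(\rdown{m\Delta})$ is nef.
\end{enumerate}
\end{cor}

Earlier work deals with cases where the minimal model program is compatible with the gluing. If $K_X+\Delta$ is nef, then semi-ampleness descends from the normalization \cite{Fuj00,FG14,HX16}. Ambro--Koll\'ar \cite{AK19} and Landi \cite{Lan26a} give sufficient conditions for finite generation in terms of the log centers on the conductor; see \cite{Lan26b} for analytic spaces. Fujino \cite{Fuj18,Fuj20} proved (\ref{pos.cor}) when $m(K_X+\Delta)$ is Cartier and $f$-free. For smooth fibers, the invariance of plurigenera is due to Siu \cite{Siu02} and, for pairs with a good minimal model, to Hacon--McKernan--Xu \cite{HMX18}.

All our proofs use the existence of good minimal models for normal lc pairs (\ref{quoted}.1). This is classical in dimension $\leq 3$. In general it is a recent theorem, for which we rely on the preprints \cite{Ope26,HJK26}. Koll\'ar's surface shows that it does not extend to slc pairs.

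In that example the minimal model program changes the different in unequal ways on the two sides of the double locus. Our approach is to give up on gluing. The poles of the residue of a form are bounded by both differents, hence by their minimum, so we run a new minimal model program on the double locus with this smaller boundary. Repeating this leads to birational maps between the strata that do not respect the boundaries and may generate infinite groups. These are handled in (\ref{groups}).

Several ideas are borrowed. The induction through the boundary, with $\PP^1$-links and averaging, goes back to Fujino's admissible sections \cite{Fuj00}; see also \cite[Sec.~4.4]{Kol13}. Describing restricted forms by a smaller boundary is due to Hacon--McKernan \cite{HM10}. An integrality argument like the one for (\ref{bal.prop}.1) appears in \cite{Lan26a}, and blow-ups of strata are used in families as in \cite{HMX18}.

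\begin{say}[Conventions and quoted results]\label{quoted}
Boundaries have rational coefficients. Varieties are pure dimensional but may be reducible, and smooth ones may be disconnected. We fix a quasi-projective base $U$. Apart from $X$, its normalization and its conductor, which need only be proper, all varieties are projective over $U$. All rational maps are over $U$, and words like ample or pseudo-effective are meant relative to $U$. We use the terminology of \cite{KM98} and the following four results.

\medskip
(\ref{quoted}.1) Let $(Y,\Theta)$ be an irreducible, $\QQ$-factorial dlt pair with $K_Y+\Theta$ pseudo-effective. Then some minimal model program (MMP) ends with a pair $(Y^{\min},\Theta^{\min})$ whose log canonical class is semi-ample. See \cite[Thm.~11.1]{Ope26} and \cite[Thm.~1.1]{HJK26} for the existence of a good minimal model, and \cite[Thm.~1.9]{Bir12} for the termination. In particular, canonical rings of lc pairs are finitely generated.

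\medskip
(\ref{quoted}.2) Let $(Y,\Theta)$ be an irreducible lc pair, projective over $\CC$, such that $r(K_Y+\Theta)$ is Cartier and semi-ample. Then the crepant birational self-maps of $(Y,\Theta)$ act on $H^0\bigl(Y,r(K_Y+\Theta)\bigr)$ through a finite group \cite[Thm.~1.1]{FG14}, \cite{HX16}.

\medskip
(\ref{quoted}.3) Let $U$ be affine, $Y$ smooth and irreducible and $h:Y\to Z$ surjective. Let $L\sim_{\QQ}K_Y+\Gamma+h^*H$ be a Cartier divisor, where $H$ is an ample $\QQ$-divisor and $\Gamma$ has simple normal crossing support and coefficients in $[0,1)$. Then $R^1h_*\OO_Y(L)$ is torsion free and $H^1\bigl(Z,h_*\OO_Y(L)\bigr)=0$ \cite[10.15]{Kol95}, \cite[Thm.~6.3]{Fuj11}.

\medskip
(\ref{quoted}.4) Let $U$ be smooth and affine and let $(Y,\Theta)$ be an lc pair that is log smooth over $U$, with $m\Theta$ integral. If a fiber $(Y_0,\Theta_0)$ has a good minimal model, then every section of $m(K_{Y_0}+\Theta_0)$ extends to $Y$ \cite[Cor.~1.4]{HMX18}.
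\end{say}

\begin{say}[Poles and residues]\label{poles}
Let $Y$ be normal and $B$ a $\QQ$-divisor such that $K_Y+B$ is $\QQ$-Cartier. For a divisor $E$ over $Y$ let $b_E(B):=-a(E,Y,B)$ be its coefficient in the crepant pull-back of $B$, and set
$$
p_E(B):=\max\{b_E(B),0\}.
$$
We view $b(B)$ and $p(B)$ as functions of $E$.

An {\it $m$-form} is a rational section $s$ of $\omega_Y^{[m]}$, where $m\geq 1$. Set $B(s):=-\frac1m\operatorname{div}(s)$ and write $b(s),p(s)$ for $b(B(s)),p(B(s))$. On a component where $s$ is zero both are $-\infty$. Thus $p(s)\leq p(u)$ includes the statement that $s$ vanishes on every component where $u$ does, even if $\dim Y=0$.

Let $R_m(Y,B)$ be the direct image of $\omega_Y^{[m]}(\rdown{mB})$ on $U$ and set $R(Y,B):=\OO_U+\sum_{m\geq 1}R_m(Y,B)$. The sections of $R_m(Y,B)$ are the $m$-forms with $b(s)\leq b(B)$. For sections over an open subset of $U$, inequalities of this kind are imposed only at those $E$ whose image meets the subset.

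We call $(Y,B)$ {\it snc} if $Y$ is smooth, $\supp B$ has simple normal crossings and all coefficients are $\leq 1$. They may be negative, and $B^+$ denotes the positive part of $B$. If $B\geq 0$, we call $R(Y,B)$ an {\it lc algebra}.

\medskip
(\ref{poles}.1) {\it Let $(Y,\Theta)$ be snc with $\Theta\geq 0$. If $N\geq 0$ contains no stratum of $\supp\Theta$, then $p(\Theta-N)=p(\Theta)$.}

If the center of $E$ is a stratum, then $\ord_EN=0$. Otherwise, near its generic point, the center lies on a smooth divisor $H$ such that $\Theta+H$ is snc. Then $b_E(\Theta)+1\leq b_E(\Theta+H)\leq 1$ and both sides are $0$.

\medskip
(\ref{poles}.2) {\it If $(Y,B)$ is snc, then $p(B^+)=p(B)$ and $R_m(Y,B^+)=\{s:p(s)\leq p(B)\}$. If $(Y,B)$ is crepant birational to a pair with effective boundary, this also equals $R_m(Y,B)$.}

The first assertion follows from (\ref{poles}.1). The others hold since membership in $R_m$ can be tested on the prime divisors of a single model.

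Thus the canonical algebra of an lc pair is an lc algebra on every log resolution. Taking the minimum of the boundaries on a common log resolution, we see that {\it a finite intersection of lc algebras on birational varieties is an lc algebra.}

\medskip
A {\it log form} is a form with $b(s)\leq 1$. It has a Poincar\'e residue $\res_Es$ along every divisor $E$ over $Y$. This is an $m$-form on $E$, and it is nonzero iff $b_E(s)=1$. If $(Y,B)$ is snc and $E$ has coefficient $1$ in $B$, set $B_E:=(B-E)|_E$. Then $\res_E$ maps $R(Y,B)$ to $R(E,B_E)$, and $(B^+)_E=(B_E)^+$. If $B=B(u)$, then $B_E=B(\res_Eu)$. Working on a log resolution of $B(u)$, we conclude that residues of log forms are log forms and that, for a log form $u$,
$$
p(s)\leq p(u)\quad\Longrightarrow\quad p(\res_Es)\leq p(\res_Eu).
\eqno{(\ref{poles}.3)}
$$

(\ref{poles}.4) {\it Let $V$ be a finite dimensional vector space of log $m$-forms and $u\in V$ general. Then $p(s)\leq p(u)$ for every $s\in V$.}

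Indeed, on a log resolution of the linear system, $B(u)=B-\frac1mH$, where $B\geq B(s)$ for every $s\in V$ and $H$ is a general member of a free linear system. So $B(u)^+=B^+$ and (\ref{poles}.2) applies.
\end{say}

\begin{say}[Gluing data]\label{data}
A {\it flag} of length $k\geq 0$ on $Y$ is a sequence $\alpha=(E_0,\dots,E_k)$, where $E_0$ is a component of $Y$ and $E_i$ is a divisor over $E_{i-1}$. For a log form $s$, let $\res_\alpha s$ be its iterated residue on $E_k$. A {\it relation} of length $k$ is a condition on log $m$-forms of the shape
$$
\res_\alpha s=0\qtq{or}\res_\alpha s=\epsilon^m\phi^*\res_\beta s.
$$
Here $\alpha,\beta$ are flags of length $k$, $\phi$ is a birational map between their last members and $\epsilon=\pm1$.

A {\it gluing datum} $\bY=(Y,\Theta,\cS)$ consists of an snc pair with $\Theta\geq 0$ and a finite set $\cS$ of relations. Let $R_m(\bY)\subset R_m(Y,\Theta)$ be the subsheaf of solutions of $\cS$. We require no compatibility between the maps $\phi$ and the boundary $\Theta$.

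Let $(X,\Delta)$ be slc and $f:X\to U$ proper. The sections of $\omega_X^{[m]}(\rdown{m\Delta})$ are those sections of $\omega_{\bar X}^{[m]}(m\bar D+\rdown{m\bar\Delta})$ whose residue along $\bar D$ is fixed by $(-1)^m\tau^*$; see \cite{Kol11} and \cite[5.8]{Kol13}. These are relations of length $1$. Hence a log resolution of $\bar X$ carries a gluing datum such that
$$
R_m(\bY)=f_*\omega_X^{[m]}(\rdown{m\Delta})\qtq{for every $m\geq 1$.}
\eqno{(\ref{data}.1)}
$$
\end{say}

\begin{exmp}\label{exmp}
Consider the surface $T_1$ of \cite{Kol11}. The canonical model of its normalization is a pair $(S,F)$, where $S$ is smooth, $L:=K_S+F$ is ample and $F$ consists of two disjoint curves with one node each. The gluing identifies their normalizations with the same elliptic curve $C$. The differents are $a_1+a_2$ and $c_1+c_2$ for 4 distinct points of $C$. So $\tau$ is not crepant, and (\ref{fg.thm}.2) recovers the failure of finite generation.

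The minimum of the two differents is $0$. The filtration in (\ref{filt.thm}) has
$$
W_0=H^0(S,mL-F),\qquad W_1/W_0=H^0(C,\omega_C^m),\qquad W_2=W_1.
$$
Thus $P_m(T_1)=\chi(S,mL-F)+1$ for $m\geq 2$.
\end{exmp}

The proofs go by induction on the dimension of a gluing datum. We need two results about a single irreducible pair. The first deals with relations of length $0$.

\begin{say}[Groups of birational maps]\label{groups}
Let $(Y,\Theta)$ be an irreducible snc pair with $\Theta\geq 0$. Let $G$ be any subgroup of $\operatorname{Bir}(Y/U)\times\{\pm1\}$, where $(\phi,\epsilon)$ acts on $m$-forms by $\epsilon^m\phi^*$.

\medskip
{\it Claim \ref{groups}.1. If $G$ preserves $R(Y,\Theta)$, then it acts on it through a finite group.}

\medskip
We may assume that $R_m(Y,\Theta)\neq 0$ for some $m\geq 1$, so (\ref{quoted}.1) applies. By semi-ampleness, $b_E(\Theta^{\min})$ is the maximum of $b_E(s)$ over the local sections $s$ of the algebra. Hence $G$ acts on $(Y^{\min},\Theta^{\min})$ by crepant birational maps. A subgroup of finite index acts trivially on the Stein factorization $U'$ of $Y^{\min}\to U$.

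Choose $r$ sufficiently divisible, so that $R_r$ generates the $r$th Veronese subalgebra. By (\ref{quoted}.2), applied to the geometric generic fiber over $U'$, a subgroup $G'$ of finite index acts trivially on $R_r$. An element of $G'$ then multiplies each form in $R_m$ by an $r$th root of unity. By linearity this root depends only on $m$. Since the algebra is finitely generated, there are only finitely many such actions. \qed

\medskip
{\it Claim \ref{groups}.2. Assume that $R(Y,\Theta)$ contains a nonzero $G$-invariant form $s_0$. Then there is an lc algebra $A$, on a birational model of $Y$, that is preserved by $G$ and contains all $G$-invariant forms in $R(Y,\Theta)$.}

\medskip
By flattening there are a smooth model $Z$ of the field $\CC(Y)^G$, a normal birational model $Y'\to Y$ and an equidimensional morphism $q:Y'\to Z$ inducing $\CC(Y)^G\subset\CC(Y)$. Let $\Theta'$ be the crepant pull-back of $\Theta$. The inequality $B(s_0)\leq\Theta'$ holds along the prime divisors that dominate $Z$, and every other prime divisor maps onto a divisor of $Z$. So there is a largest $\QQ$-divisor $Q$ on $Z$ such that
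$$
\Gamma:=B(s_0)+q^*Q\leq\Theta'.
$$
If $s\neq 0$ is another invariant form, then the quotient of suitable powers of $s$ and $s_0$ lies in $\CC(Z)$. Thus $B(s)=B(s_0)+q^*Q_s$ for some $\QQ$-divisor $Q_s$. If $B(s)\leq\Theta'$ over an open subset of $U$, then $Q_s\leq Q$ and so $B(s)\leq\Gamma$ over that subset.

The function $b_E(\Gamma)=b_E(s_0)+\ord_E(q^*Q)$ is $G$-invariant, since $s_0$ is invariant and the second summand depends only on the restriction of $\ord_E$ to $\CC(Z)$. Moreover $b(\Gamma)\leq b(\Theta)\leq 1$. By (\ref{poles}.2), used on a log resolution of $(Y',\Gamma)$, the forms with $p(s)\leq p(\Gamma)$ give the required lc algebra. \qed
\end{say}

The second result says that the restriction of an lc algebra to the boundary is again described by a gluing datum.

\begin{say}[Extending forms from the boundary]\label{ext}
Let $(Y,\Theta)$ be an irreducible snc pair with $\Theta\geq 0$ and $K_Y+\Theta$ pseudo-effective. Take $(Y^{\min},\Theta^{\min})$ as in (\ref{quoted}.1). There is a morphism $Y^{\min}\to Z$ with connected fibers onto a normal variety such that $K_{Y^{\min}}+\Theta^{\min}$ is $\QQ$-linearly equivalent to the pull-back of an ample $\QQ$-divisor.

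Let $\tilde Y$ be any sufficiently high common log resolution of $Y$ and $Y^{\min}$. Let $h:\tilde Y\to Z$ be the induced map and $B$ the crepant pull-back of $\Theta^{\min}$. Then $R(Y,\Theta)=R(\tilde Y,B)$. Let $D=\sum D_i$ be the part of $B$ with coefficient $1$ and set
$$
(D^\nu,\Theta_D):=\textstyle\coprod_i\,(D_i,B_{D_i}^+).
$$
Each $D_i$ is a divisor on $Y^{\min}$ or can be extracted from it by \cite[1.4.3]{BCHM10}. Since the different is effective, $(D_i,B_{D_i})$ is crepant birational to a pair with effective boundary. Thus (\ref{poles}.2) gives
$$
R(D_i,B_{D_i}^+)=R(D_i,B_{D_i}).
\eqno{(\ref{ext}.1)}
$$

We now list relations satisfied by $t=\res_Ds$ for every $s\in R_m(Y,\Theta)$. Write $t=(t_i)$. First, for $i\neq j$ and each component $C$ of $D_i\cap D_j$,
$$
\res_Ct_i=(-1)^m\res_Ct_j.
\eqno{(\ref{ext}.2)}
$$

One more relation is needed if the general fiber of $D\to Z$ is disconnected; compare \cite[4.37]{Kol13}. In this case $\rdown{\Theta^{\min}}$ dominates $Z$. By \cite[1.3.3]{BCHM10}, an MMP over $Z$ for the klt pair $\bigl(Y^{\min},\Theta^{\min}-\delta\rdown{\Theta^{\min}}\bigr)$, where $0<\delta<1$, ends with a Mori fiber space $Y'\to W$. The pair $(Y',\Theta')$ is crepant birational to $(Y^{\min},\Theta^{\min})$. Its non-klt locus is $D':=\rdown{\Theta'}$, which is ample over $W$. We choose $\tilde Y$ dominating $Y'$. Then $D\to D'$ has connected fibers by \cite[5.48]{KM98}.

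Let $H$ be the sum of those components of $D'$ that dominate $W$. Since $\rho(Y'/W)=1$, the other components are unions of fibers and $H$ is ample over $W$. If the general fiber of $H\to W$ were connected, then all its fibers would be, as $W$ is normal. Then $D'\to W$ and $D\to Z$ would have connected fibers, contrary to our assumption. Hence $Y'\to W$ has relative dimension $1$, and the general fiber of $(Y',\Theta')\to W$ is $(\PP^1,[0]+[\infty])$.

Let $\iota$ be the birational involution of the double cover $H\to W$. We view $H$ as a union of components of $D^\nu$. On a general fiber, $s$ is a multiple of $(dx/x)^m$, so
$$
t|_H=(-1)^m\iota^*(t|_H).
\eqno{(\ref{ext}.3)}
$$
The general fiber of $W\to Z$ is irreducible, and every connected component of a fiber of $D'\to Z$ meets $H$. So the general fiber of $D\to Z$ has exactly two connected components. Each contains one irreducible component of the fiber of $H$, and $\iota$ interchanges these two.

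Let $\cS_0$ consist of the relations (\ref{ext}.2) and, in the disconnected case, (\ref{ext}.3).

\medskip
{\it Claim \ref{ext}.4. Assume that $m\geq 2$, $m\Theta$ is integral and $R_m(Y,\Theta)\neq 0$. Set $I_m:=R_m\bigl(Y,\Theta-\frac1m\rdown{\Theta}\bigr)$. Then there is an exact sequence
$$
0\to I_m\to R_m(Y,\Theta)\xrightarrow{\ \res_D\ }R_m(D^\nu,\Theta_D,\cS_0)\to 0,
$$
and $I_m$ consists of those forms in $R_m(Y,\Theta)$ all of whose residues vanish.}

\medskip
If the residues of $s$ vanish along $\rdown\Theta$, or along $D$, then $B(s)$ is bounded above by an snc divisor with coefficients $<1$. So all residues of $s$ vanish. This identifies the kernel. For surjectivity we may assume that $U$ is affine. Set
$$
L_0:=mK_{\tilde Y}+\rdown{mB}\qtq{and}L:=mK_{\tilde Y}+D+\rup{(m-1)B}.
$$
For $b<1$ we have $\rup{(m-1)b}\geq\rdown{mb}$, with equality if $b\geq 0$ and $mb$ is an integer. Thus $L-L_0$ is effective, exceptional over $Y^{\min}$ and has no component in common with $D$. In particular
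$$
H^0(\tilde Y,L)=H^0(\tilde Y,L_0)=R_m(Y,\Theta).
$$
Furthermore,
$$
L-D=K_{\tilde Y}+\bigl(\rup{(m-1)B}-(m-1)B\bigr)+(m-1)(K_{\tilde Y}+B),
$$
so (\ref{quoted}.3) applies to $L-D$. By the Leray spectral sequence, $H^1(\tilde Y,L-D)$ injects into the generic stalk of $R^1h_*\OO(L-D)$. Therefore a section of $L|_D$ extends to $\tilde Y$ as soon as it extends over the generic point of $Z$.

Let $t\in R_m(D^\nu,\Theta_D,\cS_0)$. By (\ref{ext}.1--2) it is a section of $L_0|_D$, hence of $L|_D$. Pick $0\neq s_0\in R_m(Y,\Theta)$. On the generic fiber of $h$ the divisor $B-B(s_0)$ is effective and $\QQ$-linearly trivial, hence zero. So $s_0$ generates $L_0$ there, and $c:=t/\res_Ds_0$ is a regular function on the generic fiber of $D\to Z$. If this fiber is empty, there is nothing to prove. Otherwise $c\in\CC(Z)$, either by connectedness or because $c|_H$ is $\iota$-invariant by (\ref{ext}.3). Then $cs_0$ extends $t$ over the generic point of $Z$. \qed
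\end{say}

\begin{say}[Preparing a gluing datum]\label{prep}
A gluing datum $(Y,\Theta,\cS)$ is {\it prepared in degree $m$} if the following hold.
\begin{itemize}
\item $m\Theta$ is integral and $R_m(Y_i,\Theta)\neq 0$ for each component $Y_i$.
\item The relations of length $0$ say that $s$ is invariant under $G=\prod G_i$, where $G_i\subset\operatorname{Bir}(Y_i/U)\times\{\pm1\}$ is finitely generated.
\item $G$ preserves $R_m(Y,\Theta)$ and acts on it through a finite group.
\end{itemize}
Any gluing datum $\bY$ can be prepared in degree $m$, without changing $R_m(\bY)$, by the following steps.

\medskip
(\ref{prep}.1) If all solutions vanish on a component, delete it, and replace the residues along its flags by $0$ in the relations.

\medskip
(\ref{prep}.2) If a relation of length $0$ involves two different components, use it to identify the forms and the flags on the two. Keep only one of them, with the intersection of the two lc algebras. After finitely many steps of these two kinds, the relations of length $0$ are given by groups $G_i$.

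\medskip
(\ref{prep}.3) On $Y_i$ take the algebra $A$ given by (\ref{groups}.2) and replace $R(Y_i,\Theta)$ by
$$
\textstyle\bigcap_{g\in G_i}\ g\bigl(R(Y_i,\Theta)\cap A\bigr).
$$
By (\ref{groups}.1), $G_i$ acts on $A$ through a finite group. So this is a finite intersection, hence an lc algebra. It is preserved by $G_i$ and it contains the same invariant forms as $R(Y_i,\Theta)$.

\medskip
(\ref{prep}.4) Replace the new boundary $\Theta$ by $\frac1m\rdown{m\Theta}$.
\end{say}

\begin{say}[Passing to the boundary]\label{step}
Let $\bY=(Y,\Theta,\cS)$ be prepared in degree $m\geq 2$, and apply (\ref{ext}) to each component. Let $\cS'$ consist of
\begin{itemize}
\item[(a)] the relations $\cS_0$ of all components,
\item[(b)] the relations of positive length in $\cS$,
\item[(c)] the relations $\res_E(gs)=\res_Es$, where $E$ is a component of $\rdown\Theta$ and $g$ runs through a finite set of generators of $G$.
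\end{itemize}
For $g=(\phi,\epsilon)$ we have $\res_E(gs)=\epsilon^m\phi^*\res_{\phi(E)}s$. Thus (b) and (c) involve only the residues of $s$ along finitely many divisors over $Y$. Choose $\tilde Y$ so that all of these appear on it. Along those that are not in $D$, every form in $R(\tilde Y,B)$ has residue $0$, and we substitute this value. Then $\cS'$ becomes a set of relations for $\res_Ds$. We obtain a gluing datum $\bD:=(D^\nu,\Theta_D,\cS')$ of dimension one less. It is empty if $\dim Y=0$.

\medskip
{\it Claim \ref{step}.1. Let $s\in R_m(Y,\Theta)$ be such that $\res_Ds\in R_m(\bD)$. Then the $G$-average of $s$ lies in $R_m(\bY)$ and has the same residues as $s$.}

\medskip
By (c), $gs-s\in I_m$ for the generators $g$. The last assertion of (\ref{ext}.4) shows that $G$ preserves $I_m$, so $gs-s\in I_m$ for every $g\in G$. Thus the average has the same residues as $s$, and so it satisfies the relations of positive length. Being invariant, it also satisfies those of length $0$. \qed

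\medskip
Elements of $I_m^G$ satisfy all relations in $\cS$. So (\ref{ext}.4) and (\ref{step}.1) give the exact sequence
$$
0\to I_m^G\to R_m(\bY)\to R_m(\bD)\to 0.
\eqno{(\ref{step}.2)}
$$
\end{say}

\begin{say}[Proof of (\ref{filt.thm}) and (\ref{pos.cor})]
By (\ref{data}.1) it is enough to filter $R_m(\bY)$ for any gluing datum of dimension $n$. Prepare it as in (\ref{prep}) and set $W_0:=I_m^G$. This is a direct summand of $I_m$, and the pair $\bigl(Y,\Theta-\frac1m\rdown\Theta\bigr)$ is klt. The rest of the filtration comes from $R_m(\bD)$, by (\ref{step}.2) and induction. This proves (\ref{filt.thm}).

For log smooth klt pairs, (\ref{pos.cor}.1) is contained in \cite[1.6--1.7]{PS14}. Regularity passes to direct summands and to extensions, so it holds in general.

For irreducible log smooth klt pairs that dominate $U$, (\ref{pos.cor}.2) is the weak positivity theorem of \cite{Cam04}; see \cite[Thm.~1.1]{Fuj17}. Hence each $(W_k/W_{k-1})\otimes\omega_U^{-m}$ is nef modulo torsion. Let $U'\to U$ be a finite map from a smooth curve and $M$ a quotient line bundle of the pull-back of the vector bundle $W_n\otimes\omega_U^{-m}$. The pull-back of one of the graded pieces has a nonzero map to $M$, so $\deg M\geq 0$. \qed
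\end{say}

\begin{say}[Proof of (\ref{rat.thm})]
Here $U$ is a point. The rounding (\ref{prep}.4) makes the boundary depend on $m$, so we prove a stronger statement by induction on the dimension.

\medskip
{\it Claim. Let $\Theta_x=\Theta_0+xF$ be $\QQ$-divisors such that $\bY_x=(Y,\Theta_x,\cS)$ is a gluing datum for all rational $0\leq x\ll 1$. Then $\dim R_m(\bY_{1/m})$ is a quasi-polynomial for $m\gg 1$.}

\medskip
Crepant pull-backs, positive parts and minima of such linear families of divisors are again linear for $0\leq x\ll1$. Thus (\ref{prep}.1--3) can be performed for all small $x$ at once. In (\ref{prep}.3) we apply (\ref{groups}.2) to the reduced boundary $\supp\Theta_0\cup\supp F$, so that $A$ does not depend on $x$. If there is no nonzero invariant form for this boundary, we delete the component. We may therefore assume that $G$ preserves every $R(Y,\Theta_x)$ and acts through a fixed finite group.

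We are free to discard finitely many values of $m$ and to split the others into finitely many arithmetic progressions. Let $M$ be one of these, with difference $r$ such that $r\Theta_0$ is integral. Then $F':=\rdown{m\Theta_{1/m}}-m\Theta_0$ is independent of $m\in M$. Replacing $F$ by $F'$ changes neither $\Theta_0$ nor the spaces $R_m(Y,\Theta_{1/m})$ for $m\in M$. So we may assume that $m\Theta_{1/m}$ is integral for $m\in M$.

For a component $Y_i$ set
$$
A_i:=\sum_{k\geq 0}R_{kr}(Y_i,\Theta_0)\qtq{and}
N_i:=\sum_{m\in M}R_m(Y_i,\Theta_{1/m}).
$$
If $N_i$ vanishes in large degrees, delete $Y_i$. Otherwise $K_{Y_i}+\Theta_x$ is pseudo-effective for $0\leq x\ll1$. Let $Y_i\map Y^0$ be an MMP for $\Theta_0$ as in (\ref{quoted}.1), with semi-ample fibration $Y^0\to Z^0$. We keep the same names for the birational transforms of divisors. Then $N_i$ is an $A_i$-submodule of
$$
\sum_{k\geq 0}H^0\bigl(Y^0,kr(K_{Y^0}+\Theta_0)+L\bigr)
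$$
for a fixed Weil divisor $L$. By semi-ampleness this module is finitely generated, hence so is $N_i$.

Since $N_i$ is torsion free and $A_i$ has nonzero elements of positive degree, the vanishing of the graded pieces of $N_i$ is eventually periodic. After splitting $M$ further and deleting components, $\bY_{1/m}$ is prepared in degree $m$ for every $m\in M$.

The part of $\sum_{m\in M}I_m$ that lives on $Y_i$ is a $G$-stable submodule of $N_i$. So its invariants form a finitely generated module over the finitely generated algebra $A_i^G$. Thus $\dim I_m^G$ is a quasi-polynomial for large $m\in M$.

It remains to make the choices in (\ref{ext}) and (\ref{step}) independent of $x$. If $x_0>0$ is small, then $Y_i\map Y^0$ consists of steps of the $\Theta_x$-MMP for $0\leq x\leq x_0$. Continue with a $\Theta_{x_0}$-MMP over $Z^0$, ending with $Y^{\min}\to Z\to Z^0$. We have
$$
K+\Theta_x=\bigl(1-\tfrac{x}{x_0}\bigr)(K+\Theta_0)+\tfrac{x}{x_0}(K+\Theta_{x_0}),
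$$
and $K+\Theta_0$ comes from an ample divisor on $Z^0$. Hence, for $0<x\ll1$, the map $Y_i\map Y^{\min}$ is a $\Theta_x$-MMP and $K_{Y^{\min}}+\Theta_x$ comes from an ample divisor on $Z$.

The divisor $\rdown{\Theta_x}$ is constant for $0<x\ll 1$. The map $Y^{\min}\map Y'$ of (\ref{ext}) is an MMP for $-\rdown{\Theta_x}$ over $Z$, so it can be chosen independently of $x$. The same then holds for $\iota$, $\tilde Y$, $D$ and $\cS'$. The boundary $\Theta_D$ is linear in $x$ for small $x$. So we get gluing data $\bD_x$ as in the Claim, and (\ref{step}.2) gives
$$
\dim R_m(\bY_{1/m})=\dim I_m^G+\dim R_m(\bD_{1/m})\qtq{for large $m\in M$.}
$$
The Claim follows by induction. The case $F=0$ and (\ref{data}.1) give (\ref{rat.thm}). \qed
\end{say}

For the two remaining theorems we bound the poles by those of a single form. Under a natural condition on this form, the boundary never has to be lowered during the induction.

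\begin{say}[Balanced forms]\label{bal}
From now on $U$ is affine. For a log form $u$ on $Y$ set
$$
A(u):=\OO(U)+\sum_{m\geq 1}A_m(u),\qquad
A_m(u):=\{\mbox{$m$-forms $s$ with } p(s)\leq p(u)\}.
$$
By (\ref{poles}.2), this is the lc algebra of $B(u)^+$ on a log resolution of those components where $u\neq 0$. So it is finitely generated. For a finite set $\cS$ of relations, let $A(u,\cS)\subset A(u)$ be the subalgebra of solutions.

We say that $u$ is {\it balanced} for $\cS$ if the two sides of each relation, evaluated on $u$, have the same polar function. Every solution of $\cS$ is balanced.
\end{say}

\begin{prop}\label{bal.prop}
Let $u$ be a log $m$-form that is balanced for $\cS$, where $m\geq 2$.
\begin{enumerate}
\item $A(u)$ is integral over $A(u,\cS)$, and $A(u,\cS)$ is finitely generated.
\item Let $z\in\OO(U)$ be a function that does not vanish identically on the last member of any flag $\alpha$ with $\res_\alpha u\neq 0$. Let $s\in A_m(u)$ be a solution modulo $z$, that is,
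$$
\res_\alpha s-\epsilon^m\phi^*\res_\beta s\in z\cdot A_m(\res_\alpha u)
$$
for each two-sided relation in $\cS$. Then $s\in A_m(u,\cS)+z\cdot A_m(u)$.
\end{enumerate}
\end{prop}

\begin{proof}
Finite generation follows from integrality by the Artin--Tate lemma. We prove the other assertions by induction on the dimension, starting with $Y=\emptyset$.

Discard the components on which $u=0$. By (\ref{poles}.3) we may also discard the relations whose two sides vanish on $u$. A relation of length $0$ between different components $Y_i,Y_j$ identifies $A(u|_{Y_i})$ with $A(u|_{Y_j})$, and we eliminate $Y_j$ as in (\ref{prep}.2). By (\ref{poles}.3), $u$ stays balanced. This step replaces $A(u)$ by a diagonal subalgebra, over which it is integral. In (2) it changes $s$ by an element of $zA_m(u)$.

Now the relations of length $0$ are given by a group $G$ that preserves $p(u)$, hence also $A(u)$. Pass to a log resolution of $B(u)$ and set $\Theta:=B(u)^+$. By (\ref{groups}.1), the datum $(Y,\Theta,\cS)$ is prepared in every degree divisible by $m$. Apply (\ref{step}), choosing $\tilde Y$ to be a log resolution of $B(u)$ as well. On $\tilde Y$ we have
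$$
B(u)\leq B\leq B(u)^+.
$$
The first inequality holds since $u\in R_m(\tilde Y,B)$, and the second since $b(\Theta^{\min})\leq b(\Theta)\leq p(u)$. So $B^+=B(u)^+$. Setting $u':=\res_Du$, we get
$$
R(D^\nu,\Theta_D)=A(u')\qtq{and}R_k(\bD)=A_k(u',\cS')\quad\mbox{for } k\geq 1.
$$
The form $u'$ is balanced for $\cS'$. Indeed, it solves the relations (a) of (\ref{step}), and it is balanced for (b) by assumption. For (c) use $p(gu)=p(u)$ and (\ref{poles}.3).

To prove (1), note that $A(u)$ is integral over $A(u)^G$. So it is enough to show that every form $a\in A(u)^G$ of degree divisible by $m$ is integral over $A(u,\cS)$. By induction, $\res_Da$ is a root of a homogeneous monic polynomial over $A(u',\cS')$. The degrees of the coefficients are divisible by $m$, so they lift to $A(u,\cS)$ by (\ref{step}.2). The value of the lifted polynomial at $a$ is invariant and has zero residues. Thus it lies in $A(u,\cS)$, and $a$ is integral.

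In (2) we have $gs-s\in zA_m(u)$ for the generators of $G$, hence for all $g\in G$. It follows from (\ref{poles}.3) that $\res_Ds$ solves $\cS'$ modulo $z$. By induction there is a $w'\in A_m(u')$ such that
$$
\res_Ds-zw'\in A_m(u',\cS').
$$
Both this form and $\res_Ds$ satisfy $\cS_0$. By the assumption on $z$, so does $w'$. Thus (\ref{ext}.4) gives a $w\in A_m(u)$ with $\res_Dw=w'$. By (\ref{step}.1), the $G$-average of $s-zw$ lies in $A_m(u,\cS)$. It is congruent to $s$ modulo $zA_m(u)$.
\end{proof}

\begin{say}[Proof of (\ref{fg.thm})]
Write $R:=R(X,\Delta)$ and $\bar R:=R(\bar X,\bar D+\bar\Delta)$, and let $\cS$ be the relations given by $\tau$. Replacing the degree $0$ parts by $\OO(U)$ does not affect finite generation.

Assume that $R$ is finitely generated. Choose a finite dimensional subspace $V\subset R_r$ that generates the $r$th Veronese subalgebra over $\OO(U)$, and let $u\in V$ be general. For any form $s\in R$, the power $s^r$ is a polynomial in elements of $V$. So $p(s)=p(s^r)\leq p(u)$ by (\ref{poles}.4).

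Conversely, let $u$ be as in (1). Replacing it by $u^2$, we may assume that its degree is at least $2$. Then $u$ is balanced and $R=A(u,\cS)$ by (\ref{poles}.2). So $R$ is finitely generated by (\ref{bal.prop}.1).

For (2), choose a general $\bar u\in\bar R_r$ as above, with $r\geq 2$ sufficiently divisible. Then $\bar R=A(\bar u)$ and $R=A(\bar u,\cS)$. A component of $\bar D$ that is contracted on $\bar X^{\min}$ has discrepancy $>-1$ there, so every form in $\bar R$ has zero residue along it. On the other components the residue of $\bar u$ has polar function $p(\diff)$, since $\bar u$ is a general member of a free linear system. Hence, if $\tau$ induces a crepant involution, then $\bar u$ is balanced and (\ref{bal.prop}.1) applies.

Assume conversely that $R$ is finitely generated. By bigness there is a form $w\in\bar R$ that is nonzero on every component and has zero residue along $\bar D$. Then $\bar R_{>0}\cong w\bar R_{>0}$ is an ideal of $R$, so $\bar R$ is a finite $R$-module. Therefore the forms in $R$ have no common zero on $\bar X^{\min}$. It follows that a component of $\bar D$ is not contracted iff some form in $R$ has nonzero residue along it, and that
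$$
b_E(\diff)=\max\{b_E(\res s): s\in R_m,\ m\geq 1\}
$$
for every divisor $E$ over $\bar D^{\min}$. Both descriptions are $\tau$-invariant. \qed
\end{say}

\begin{say}[Proof of (\ref{inv.thm})]
By Serre duality, $P_1(X_t,\Delta_t)$ equals $h^n\bigl(X_t,\OO(-\rdown{\Delta_t})\bigr)$. This is the dimension of $\operatorname{Gr}^0_FH^n_c(X_t\setminus\rdown{\Delta_t},\CC)$, which is constant by mixed Hodge theory \cite{Del74}. So let $m\geq 2$.

We may assume that the base is a smooth, irreducible, affine curve $U$. Then $\bar X\to U$ is smooth and $\bar D+\supp\bar\Delta$ is a relative nc divisor. Blow up its strata in order of increasing dimension. We get $Y\to\bar X$ on which the reduced total transform $\Sigma$ has relative simple normal crossings. After a finite \'etale base change, all components of $Y$ and all strata of $\Sigma$ have irreducible fibers.

A model obtained from $Y$ by repeatedly blowing up strata is called {\it toroidal}, and so are the components of the total transform of $\Sigma$ on it. Restriction $E\mapsto E_t$ is a bijection between the toroidal divisors over $Y$ and those over $Y_t$. Every other divisor $E$ over $Y_t$ has $b_E(\Sigma_t)\leq 0$, so forms on $(X_t,\Delta_t)$ have no pole along it.

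Fix $0\in U$. Shrink $U$ so that it has an \'etale coordinate $z$ vanishing only at $0$, and use $dz$ to restrict forms to the fibers.

\medskip
{\it Claim. Every $s_0\in H^0\bigl(X_0,\omega_{X_0}^m(\rdown{m\Delta_0})\bigr)$ lifts to an $s\in H^0\bigl(X,\omega_X^m(\rdown{m\Delta})\bigr)$ that vanishes on every component where $s_0$ does and satisfies $p_E(s)\leq p_{E_0}(s_0)$ for all toroidal $E$.}

\medskip
We first lift $s_0$ to a form $u$ on the normalization. Set $u=0$ on the components where $s_0=0$. On the others, we need a toroidal model $(Y',\Sigma')$ such that
$$
B(s_0)=C_0-N_0\qtq{on $Y'_0$,}
$$
where $C_0$ is supported on $\Sigma'_0$ and $N_0\geq 0$ contains no stratum of $\Sigma'_0$.

To find it, let $S$ be a stratum of $\Sigma_0$. At the generic point of $S$, expand an equation of the effective divisor $m(\Sigma_0-B(s_0))$ as a power series in the equations of the components through $S$. The finitely many minimal exponents define a monomial ideal $J_S$ on $Y_0$. On monomial valuations centered at $S$, the divisor and $J_S$ have the same order. Blow up strata until all the $J_S$ become principal. Then the order of the divisor is linear on the cone of monomial valuations at each stratum of $\Sigma'_0$. This says that $N_0$ contains no stratum.

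Let $\Theta$ be the divisor supported on $\Sigma'$ that restricts to $\Theta_0:=C_0^+$. Then $m\Theta$ is integral, and the image of $\Theta$ on $\bar X$ is at most $\bar D+\bar\Delta$. By (\ref{quoted}.1) and (\ref{quoted}.4), $s_0$ extends to a form $u\in R_m(Y',\Theta)$. The effective divisor $\Theta-B(u)$ contains no stratum of $\supp\Theta$, since this holds on the central fiber. By (\ref{poles}.1),
$$
p(u)=p(\Theta)\qtq{and}p(\res_Eu)=p(\Theta_E)
$$
for each component $E$ of $\rdown\Theta$. The same equalities hold for $s_0$ and $\Theta_0$.

Next we check that $u$ is balanced for the relations $\cS$ given by $\tau$. Let $D_1,D_2\subset Y'$ be the birational transforms of two, possibly equal, components of $\bar D$ that are matched by $\tau$. The residue of $u$ along $D_i$ is nonzero iff the residue of $s_0$ along $D_i\cap Y'_0$ is. Since $s_0$ glues, this holds for both values of $i$ or for neither. Assume that it holds for both.

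The involution $\tau$ is biregular on the normalization of $\bar D$ and preserves its relative nc boundary. The $D_i$ are obtained from components of this normalization by blowing up ideals that are monomial in the boundary. So, by blowing up strata of $D_1$, we get a variety $D''$ on which $\tau$ becomes a morphism to $D_2$. Let $B_i$ be the crepant pull-back of $\Theta_{D_i}$ to $D''$. Both are supported on the relative snc boundary of $D''$, and their formation commutes with restriction to the central fiber.

On the central fiber, the coefficients of $B_i^+$ are the values of the polar function of the residue of $s_0$. As $s_0$ glues, $B_1^+$ and $B_2^+$ agree there. Every boundary component meets the central fiber, so $B_1^+=B_2^+$. Thus $u$ is balanced by (\ref{poles}.2).

It follows that
$$
\res_{D_1}u-(-1)^m\tau^*\res_{D_2}u\ \in\ A_m(\res_{D_1}u)=H^0\bigl(D_1,m(K_{D_1}+\Theta_{D_1})\bigr).
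$$
This section vanishes on the central fiber, so it is divisible by $z$. That is, $u$ solves $\cS$ modulo $z$.

The lc centers of $(Y',B(u))$ are the strata of $\rdown\Theta$, and they dominate $U$. This property passes to residues, since $B(\res_Eu)=B(u)_E$ on a log resolution. Hence every flag with $\res_\alpha u\neq 0$ dominates $U$. Now (\ref{bal.prop}.2), applied to $u$ itself, gives an $s\in A_m(u,\cS)$ with $s-u\in zR_m(Y',\Theta)$. This proves the Claim.

Since $0\in U$ was arbitrary, the direct image of $\omega_X^m(\rdown{m\Delta})$ is a vector bundle that commutes with restriction to every fiber. So $P_m(X_t,\Delta_t)$ is constant.

Finally, let $\mu_{m,t}$ be the maximum of the polar functions of the $m$-forms on $(X_t,\Delta_t)$. Define $\mu_m$ in the same way for $(X,\Delta)$, and let $E$ be toroidal. Since every form on $X_t$ lifts, $\mu_{m,t}(E_t)\leq\mu_m(E)$. By Nakayama's lemma, the lifts given by the Claim generate the direct image near $t$, so $\mu_m(E)\leq\mu_{m,t}(E_t)$. In the same way, the set of components on which all $m$-forms vanish is independent of $t$. Thus $\mu_{m,t}$ is independent of $t$.

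By (\ref{fg.thm}.1) and (\ref{poles}.4), $R(X_t,\Delta_t)$ is finitely generated iff there is a largest one among the functions $\mu_{m,t}$, $m\geq 2$. This condition does not depend on $t$. \qed
\end{say}

\begin{note}
Let $u_k$ be a general form of degree $k!$ on a proper slc pair. By (\ref{poles}.4) and (\ref{bal.prop}.1), $R(X,\Delta)$ is, in positive degrees, the increasing union of the finitely generated rings $A(u_k,\cS)$. Finite generation fails exactly when the poles of the $u_k$ keep growing. By (\ref{inv.thm}), this happens on every projective, locally trivial deformation of the surface $T_1$ in (\ref{exmp}).
\end{note}

\end{document}
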